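\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Finf}{\mathcal F_\infty}
\newcommand{\cin}{\operatorname{in}}
\newcommand{\cout}{\operatorname{out}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Local finiteness of ai-semiring varieties]
{Sapir's local finiteness theorem fails for additively idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Sapir's solution of the Burnside problem for semigroup
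varieties does not extend to additively idempotent semirings. The
identities $x^{10}\approx x^{11}$ and $x^{10}y^{10}x+xyx\approx xyx$
define a variety in which groups are trivial, nil semirings are locally
finite and a Zimin word is not minimal, but which has an infinite
four-generated member. We also prove that there are infinitely many
minimal inherently nonfinitely based varieties of additively idempotent
semirings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By an \emph{additively idempotent semiring}, or \emph{ai-semiring}, we
mean an algebra $(S,+,\cdot)$ in which addition is a semilattice
operation, multiplication is associative, and both distributive laws
hold. The signature has no constants. We write $s\le t$ when $s+t=t$,
and we abbreviate the identity $P+Q\approx Q$ to $P\preccurlyeq Q$.

A locally finite variety is \emph{inherently nonfinitely based} if no
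finitely based locally finite variety contains it. To understand this
property one must know which finitely based varieties are locally
finite, and this is the Burnside problem for varieties. For semigroups,
Sapir~\cite{Sapir1987} reduced it to groups by means of the Zimin words
\[
 Z_1=x_1,\qquad Z_{m+1}=Z_mx_{m+1}Z_m\quad(m\ge1).
\]
He proved that the following are equivalent for a finitely based
periodic semigroup variety whose groups are locally finite: the variety
is locally finite; its nil semigroups are locally finite; it satisfies
a nontrivial identity $Z_m\approx w$. Thus, groups apart, there is a
single obstruction to local finiteness, the semigroup of factors of
Zimin words. See~\cite{Sapir2014} for an exposition.

Dolinka~\cite{Dolinka2009} brought Zimin words into the study of
semirings. Call a word $w$ \emph{minimal} for a variety if the variety
satisfies $v\preccurlyeq w$ for no word $v\ne w$. Using the minimality
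of Zimin words, established in~\cite{DGV}, Ren, Yue and
Zhou~\cite{RYZBrandt} showed that the six-element Brandt semiring is
inherently nonfinitely based. This settled a question of Jackson, Ren
and Zhao~\cite{JRZ}. In~\cite{RYZ} they proved one half of the expected
analogue of Sapir's theorem: a finitely based variety for which all
Zimin words are minimal is not locally finite. They also showed that
all Zimin words are minimal exactly when the variety contains the flat
semiring $\Finf$ of factors of Zimin words, and that $\Finf$ generates a
minimal inherently nonfinitely based variety. They left open whether
this variety lies in every inherently nonfinitely based variety. To our
knowledge, no other minimal one has been found.

We show that the other half of the analogue is false and that the
question left open in~\cite{RYZ} has a negative answer. Both failures
occur in a variety without nontrivial groups, namely the one defined by
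\[
 x^{10}\approx x^{11},\qquad x^{10}y^{10}x\preccurlyeq xyx.
\]
Moreover, there are infinitely many minimal inherently nonfinitely
based varieties, and no finite list of forbidden algebras can replace
$\Finf$.

Like Sapir's semigroups and the semirings of~\cite{RYZBrandt,RYZ}, our
algebras come from infinite words over growing alphabets. In a flat
factor semiring, every word that is not a factor goes to the top of the
order. We instead compare a word with a fixed paperfolding word on each
binary scale and look at the first scale on which they disagree. A
slight disagreement sends the word up, and a heavy one sends it down.

Section~\ref{sec:prelim} contains a short first counterexample.
Sections~\ref{sec:readers} and~\ref{sec:few} give the general
construction, and Sections~\ref{sec:level} and~\ref{sec:identities}
verify its identities. The main theorem follows in
Section~\ref{sec:main}.

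\section{Preliminaries and a first example}\label{sec:prelim}

We write $A^+$, $A^*$ and $A^\omega$ for the sets of nonempty finite,
finite and right-infinite words over $A$, and $\varepsilon$ for the
empty word. A variety is \emph{periodic} if it satisfies
$x^m\approx x^{m+d}$ for some $m,d\ge1$. The \emph{groups} of a variety
are the subgroups of the multiplicative reducts of its members. An
ai-semiring is \emph{nil} if it has a multiplicative zero $0$ and every
element has a power equal to $0$.

\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a subset of an ai-semiring generates a finite multiplicative
semigroup, then it generates a finite subsemiring.
\item The ai-semirings satisfying $x^2\approx x$ are locally finite.
\item Let $r\ge2$. A nil ai-semiring is locally finite if it satisfies
$x^r\preccurlyeq x$, or if it satisfies both $x^r\approx x^{r+1}$ and
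$x^ry^rx\preccurlyeq xyx$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every element of the subsemiring is a sum of distinct products of
generators. This gives (a). Part (b) follows because idempotent
semigroups are locally finite~\cite{GreenRees}.

For (c), let $e$ be the sum of a finite set $Y$. Some power of $e$ is
$0$, so every sufficiently long product of elements of $Y$ is at most
$0$. In the first case every element $s$ satisfies $s\ge s^{r^j}=0$ for
large $j$. In the second case $s^r=0$, so $sts\ge0$ for all $s,t$, and
every sufficiently long product of elements of $Y$ has a factor of this
form. In both cases all long products equal $0$, and (a) applies.
\end{proof}

The next proposition already refutes the analogue of Sapir's theorem.
It uses the familiar fact that passing to matrices saves generators.

\begin{proposition}\label{prop:first}
In the variety defined by $x^4\preccurlyeq x$ and $x^5\approx x^2$, the
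groups and the nil members are locally finite and $Z_1$ is not minimal.
However, the variety has arbitrarily large finite members with five
generators, so it is not locally finite.
\end{proposition}
\begin{proof}
The groups have exponent dividing $3$ and hence are locally finite by
Burnside's theorem. The nil members are covered by
Lemma~\ref{lem:finite}(c).

Let $S$ be a finite member that has a multiplicative identity $1$ and
is generated by $1,s_1,s_2,s_3,s_4$. The one-element semiring is an
example. Adjoin to $S$ a new element that is an additive identity and a
multiplicative zero; the two identities still hold. Among the
$2\times2$ matrices over this semiring, let $M_0,M_1,M_2$ be the
diagonal, the strictly upper triangular and the strictly lower
triangular ones. Then $M_gM_h\subseteq M_{g+h}$ for $g,h\in\mathbb Z_3$.
On
\[
 E=\{(g,X):g\in\mathbb Z_3,\ X\in M_g\}\cup\{\infty\}
\]
let $\infty$ absorb both operations, and put
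\[
 (g,X)(h,Y)=(g+h,XY),\qquad
 (g,X)+(h,Y)=\begin{cases}(g,X+Y),&g=h,\\ \infty,&g\ne h.\end{cases}
\]
Since $\mathbb Z_3$ is cancellative, $E$ is an ai-semiring. The two
identities hold at $\infty$, and they hold entrywise at $(0,X)$. If
$x=(g,X)$ with $g\ne0$, then $X^2$ is the zero matrix $O$, so
$x^4=(g,O)\le x$ and $x^5=(2g,O)=x^2$. Thus $E$ lies in the variety.

With $E_{ij}$ denoting matrix units, let $S'$ be generated by the
identity of $E$ and
\[
 (1,E_{12}),\quad(2,E_{21}),\quad
 (0,\diag(s_1,s_2)),\quad(0,\diag(s_3,s_4)).
\]
Then $S'$ contains $(0,E_{11})$ and each $(0,s_iE_{11})$, and hence
$(0,sE_{11})$ for every $s\in S$. It also contains $(1,E_{12})$, so
$|S'|>|S|$. Now repeat the construction with $S'$.
\end{proof}

Our other examples are syntactic semirings in the sense of
Pol\'ak~\cite{Polak}, adapted to infinite words. The free ai-semiring on
$A$ consists of the finite nonempty subsets of $A^+$, under union and
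concatenation. Given $R\subseteq A^\omega$, identify two such subsets
$P,P'$ if
\[
 \alpha P\beta\cap R\ne\varnothing
 \quad\Longleftrightarrow\quad
 \alpha P'\beta\cap R\ne\varnothing
 \qquad(\alpha\in A^*,\ \beta\in A^\omega).
\]
This is a congruence, since a word multiplying $P$ on either side can be
moved into $\alpha$ or $\beta$. Denote the quotient by $T(R)$.

Suppose that $\alpha$, $\beta$ and a finite nonempty set
$D(y)\subseteq A^+$ for each variable $y$ are given. An \emph{instance}
of the word $y_1\cdots y_m$ is an infinite word
\[
 \alpha d_1\cdots d_m\beta,\qquad d_j\in D(y_j).
\]
The $d_j$ are its \emph{pieces}. Different occurrences of one variable
may have different pieces. The definition of $T(R)$ gives at once the
following test.

\begin{lemma}\label{lem:test}
Let $u,v_1,\ldots,v_l$ be words. Then $T(R)$ satisfies
$u\preccurlyeq v_1+\cdots+v_l$ if and only if, for all $\alpha,\beta,D$
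such that $u$ has an instance in $R$, some $v_j$ has an instance in $R$.
\qed
\end{lemma}

\section{Paperfolding words and their readers}\label{sec:readers}

Let $b_t(i)$ be the binary digit of weight $2^t$ of an integer $i\ge0$,
and let $\nu$ be the $2$-adic valuation. Fix $k\ge1$ and put
$A_k=\{0,1\}^{k+1}$, with coordinates numbered $0,\ldots,k$. Let $U_k$
be the infinite word whose $i$th letter, for $i\ge1$, is
\[
 \bigl(b_0(i),\ldots,b_{k-1}(i),\,b_{\nu(i)+k}(i)\bigr).
\]
Up to the names of the letters, $U_1$ is the four-letter paperfolding
word studied by Baker, McNulty and Taylor~\cite{BMT}.

For $t\ge0$, we say that a letter \emph{shows on level $t$} its
coordinate number $\min(t,k)$. If $t<k$, every positive integer is a
\emph{$t$-marker}. If $t\ge k$, the $t$-markers are the positive
integers $i$ with $\nu(i)=t-k$. Thus the $t$-markers form an arithmetic
progression with difference
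\[
 \mu_t=\max(1,2^{t-k+1}),
\]
which divides $2^t$.

A finite or infinite word $d$ \emph{fits at $\ell$ on level $t$} if its
$i$th letter shows $b_t(\ell+i)$ on level $t$ whenever $\ell+i$ is a
$t$-marker. This depends only on $\ell$ modulo $2^{t+1}$. The word $U_k$
fits at $0$ on every level.

The \emph{reader of level $t$} scans a word from left to right with a
counter $c\in\mathbb Z/2^{t+1}\mathbb Z$, initially $0$. At each letter
it acts as follows.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item It adds $1$ to $c$.
\item If $c$ is now the residue of a $t$-marker and the bit shown by the
letter on level $t$ differs from $b_t(c)$, it adds $2^t$ to $c$ and
prints a sign. The sign is $+$ if the bit shown is $1$, and $-$ if it
is $0$.
\end{enumerate}
The counter is always congruent modulo $2^t$ to the number of letters
read. Let $J_t(z)$ be the finite or infinite sequence printed on a word
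$z$. Then $J_t(z)=\varepsilon$ exactly when $z$ fits at $0$ on level
$t$. The \emph{depth} of $z$ is the least $t$ with
$J_t(z)\ne\varepsilon$, if such a $t$ exists.

\begin{lemma}\label{lem:fit}
Let $d$ be a nonempty word.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $d$ fits both at $\ell$ and at $\ell'$ on every level
below $t$. If $\ell\not\equiv\ell'\pmod{2^t}$, then
$|d|<2^{s-k+1}$, where $s=\nu(\ell-\ell')$. In particular, $d$ is
finite.
\item Suppose that $d$ occurs in $z$ after $\ell$ letters, and that
either $|d|\le\mu_t$ or $d$ fits on level $t$ at some
$\ell'\equiv\ell\pmod{2^t}$. Then the reader of level $t$ prints at most
one sign on this occurrence.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $s<t$. The same letters of $d$ fall on $s$-markers in the
two placements, and they are required to show opposite bits. Hence no
letter falls on an $s$-marker, and $1\le|d|<\mu_s$. It follows that
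$\mu_s=2^{s-k+1}$.

(b) In the first case the occurrence covers at most one $t$-marker. In
the second case the counter before $d$ is $\ell'$ or $\ell'+2^t$. If it
is $\ell'$, nothing is printed. Otherwise a sign is printed at the first
$t$-marker, if there is one, and from then on the counter agrees with
the placement at $\ell'$.
\end{proof}

Call a set $\cH\subseteq\{+,-\}^*$ \emph{admissible} if it is a regular
language all of whose members have length at least $3$. Its members are
the heavy disagreements mentioned in the introduction. Put
\[
 R=R_k(\cH)=\{z\in A_k^\omega:
 z\text{ has a depth }t\text{ and }J_t(z)\notin\cH\},
 \qquad T_k(\cH)=T(R).
\]
An infinite sequence of signs never belongs to $\cH$.

\begin{lemma}\label{lem:infinite}
For admissible $\cH$, the ai-semiring $T_k(\cH)$ is infinite and is
generated by $2^{k+1}$ elements.
\end{lemma}
\begin{proof}
It is generated by the letters. Let $u,u'$ be distinct nonempty prefixes
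of $U_k=u\beta$, and let $t=\nu(|u|-|u'|)$. The word $u'\beta$ fits at
$0$ on all levels below $t$. On level $t$ the reader prints nothing on
$u'$ and enters $\beta$ with counter $|u|+2^t$, so it prints exactly one
sign. Hence $u'\beta\in R$. But $u\beta=U_k$ has no depth and is not in
$R$. Thus $u$ and $u'$ represent different elements.
\end{proof}

\section{Words in few variables}\label{sec:few}

Throughout this section $\cH$ is admissible. We show that the semirings
$T_k(\cH)$ approach a locally finite variety as $k$ grows.

\begin{lemma}\label{lem:residues}
Let $k>n$, let $w=y_1\cdots y_m$ be a word in at most $n$ variables, and
fix $\alpha,\beta,D$. Among the instances of $w$ in $R$, let
$z=\alpha d_1\cdots d_m\beta$ have least depth $t$. Then the numbers
\[
 \ell_j=|\alpha d_1\cdots d_j|\qquad(0\le j\le m)
\]
take at most $(n+1)2^{n^2}$ values modulo $2^t$.
\end{lemma}
\begin{proof}
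Suppose that $y_i=y_j$ with $i\ne j$. Write $z=\gamma d_i\delta$, where
$|\gamma|=\ell_{i-1}$, and consider the instance $z'=\gamma d_j\delta$.
We claim that $z'$ fits at $0$ on all levels below $t$.

Otherwise $z'$ has depth $s<t$. The reader of level $s$ prints nothing
on $\gamma$. On all levels below $s$, each of $d_j$ and $\delta$ fits
both at its position in $z$ and at its new position in $z'$. On level
$s$ it fits at its position in $z$. By Lemma~\ref{lem:fit}(a), the two
positions of $\delta$ are congruent modulo $2^s$. The same holds for
$d_j$ unless $|d_j|\le\mu_s$. Lemma~\ref{lem:fit}(b) now shows that
$J_s(z')$ has length at most $2$. So $z'\in R$, contrary to the choice
of $z$. The claim is proved.

Applying Lemma~\ref{lem:fit}(a) to $\delta$ and to $d_j$, we obtain,
whenever $y_i=y_j$,
\begin{gather}
 |d_i|\equiv|d_j|\pmod{2^t},\label{eq:lengths}\\
 s=\nu(\ell_{i-1}-\ell_{j-1})<t
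 \quad\Longrightarrow\quad |d_j|<2^{s-k+1}.\label{eq:short}
\end{gather}
Call a variable \emph{anchored} if all its occurrences start at
positions congruent modulo $2^t$, and \emph{loose} otherwise. By
\eqref{eq:short}, every piece of a loose variable is shorter than
$2^{t-k}$.

We next show that $w$ has no $2^n$ consecutive loose letters. Recall
from~\cite{BEM} that a word of length $2^n$ in $n$ variables has a
nonempty factor in which no variable occurs exactly once. Indeed, if a
variable occurs once, one passes to the longer side of it and uses
induction. Suppose that such a factor of $w$ has length at most $2^n$
and consists of loose letters. Let $d_j$ be a longest piece in it, and
let $y_i$ be another occurrence of $y_j$ in it. Then
\[
 0<|\ell_{i-1}-\ell_{j-1}|<2^n|d_j|<2^{n+t-k}<2^t.
\]
Hence $s=\nu(\ell_{i-1}-\ell_{j-1})<t$, and \eqref{eq:short} gives the
contradiction
\[
 2^s\le|\ell_{i-1}-\ell_{j-1}|<2^n|d_j|<2^{n+s-k+1}\le2^s.
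\]

By \eqref{eq:lengths}, each variable has a definite length modulo $2^t$,
and each anchored variable ends at a definite residue. Every $\ell_j$ is
obtained from $\ell_0$ or from one of these at most $n$ residues by
adding fewer than $2^n$ lengths of loose variables. This leaves at most
$(n+1)(2^n)^n$ possibilities.
\end{proof}

\begin{proposition}\label{prop:index}
For every $n\ge1$ there is an equivalence relation of finite index on
the nonempty words in $n$ given variables such that
$T_k(\cH)\models w\approx w'$ whenever $w,w'$ are equivalent and $k>n$.
\end{proposition}
\begin{proof}
Choose a deterministic automaton $\mathcal A$, with $h$ states, that
recognizes $\cH\cup\{\varepsilon\}$, and put $N=2h(n+1)2^{n^2}$. Declare
two words equivalent if they are accepted by the same nondeterministic
automata with at most $N$ states. Up to isomorphism there are finitely
many such automata, so the index is finite.

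Let $w=y_1\cdots y_m$ be equivalent to $w'$, and suppose that $w$ has an
instance in $R$. Choose one, $z=\alpha d_1\cdots d_m\beta$, of least
depth $t$. Run the reader of level $t$ on $z$ and feed its output to
$\mathcal A$. Let $\sigma_j$ be the pair formed by the counter and the
state of $\mathcal A$ after $\alpha d_1\cdots d_j$. By
Lemma~\ref{lem:residues}, at most $N$ different pairs occur. Take them
as the states of an automaton with initial state $\sigma_0$, final state
$\sigma_m$, and transitions
\[
 \sigma_{j-1}\xrightarrow{\ y_j\ }\sigma_j\qquad(1\le j\le m).
\]
It accepts $w$, so it accepts $w'$, say by the transitions numbered
$j_1,\ldots,j_r$. Then $z'=\alpha d_{j_1}\cdots d_{j_r}\beta$ is an
instance of $w'$.

By induction along the accepting path, each piece of $z'$, and also
$\beta$, is entered with the same pair as in $z$. In particular, it
starts at the same position modulo $2^t$. Hence $z'$ fits at $0$ on all
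levels below $t$. On level $t$ the same signs are printed on $\beta$ in
$z$ and in $z'$. So either $J_t(z')$ is infinite, or it leads
$\mathcal A$ to the same rejecting state as $J_t(z)$. In both cases
$z'\in R$. Lemma~\ref{lem:test} gives $w\preccurlyeq w'$, and the
opposite inequality follows by symmetry.
\end{proof}

Let $\cN(\cH)$ be the variety defined by those identities that hold in
$T_k(\cH)$ for all sufficiently large $k$.

\begin{theorem}\label{thm:limit}
For every admissible $\cH$, the variety $\cN(\cH)$ is locally finite and
inherently nonfinitely based.
\end{theorem}
\begin{proof}
Local finiteness follows from Proposition~\ref{prop:index} and
Lemma~\ref{lem:finite}(a). Suppose that a variety with a finite basis
$\Sigma$ contains $\cN(\cH)$. Then $\Sigma$ follows from finitely many
of the defining identities of $\cN(\cH)$, and therefore holds in some
$T_k(\cH)$. By Lemma~\ref{lem:infinite}, that variety is not locally
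finite.
\end{proof}

\section{Reduction to a single level}\label{sec:level}

It remains to choose $\cH$ so that a Zimin word is not minimal for
$T_k(\cH)$. The inequalities we need can be checked on a single level.

Let $z=\alpha d_1\cdots d_m\beta\in R$ be an instance of a word $u$. Let
$t$ be the least of the depth of $z$ and the numbers $\nu(|d_j|)$. A
\emph{rearrangement} is a word $\alpha d_{j_1}\cdots d_{j_r}\beta$ with
$r\ge1$; repetitions and omissions are allowed. It is a
\emph{$v$-rearrangement} if the variables of $u$ in positions
$j_1,\ldots,j_r$ spell the word $v$. It is then an instance of $v$. From
now on, \emph{marker} means $t$-marker, and the \emph{output} of a
rearrangement is what the reader of level $t$ prints on it.

The \emph{junctions} of a rearrangement are the places where a piece or
$\beta$ begins. Their positions are all congruent to $|\alpha|$ modulo
$2^t$. So the counter at a junction has one of two fixed values, which
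differ by $2^t$. We distinguish them by the \emph{class}
$\kappa\in\{0,1\}$ of the junction. This is the digit $b_t$ that the
counter will have on arriving at the next marker, before any correction.

Let $d$ be a piece or $\beta$. As $|d|\ge2^t\ge\mu_t$, it covers a
marker. Let $\cin(d)$ be the bit shown at its first marker. If $d$ is
entered in class $\kappa$, then at this marker the reader prints
\begin{equation}\label{eq:junction}
 \begin{cases}
 \text{nothing},&\kappa=\cin(d),\\
 +,&\kappa=0,\ \cin(d)=1,\\
 -,&\kappa=1,\ \cin(d)=0.
 \end{cases}
\end{equation}
We attribute this sign to the junction. Afterwards the counter no longer
depends on $\kappa$. Hence the remaining signs printed on $d$ form a
sequence $I(d)$ that is the same in all rearrangements. So is the class
$\cout(d)$ of the junction following a piece $d$. Let $I(\alpha)$ be
everything printed on $\alpha$, and let $\cout(\alpha)$ be the class of
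the first junction. These data determine the output of every
rearrangement.

\begin{lemma}\label{lem:level}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A rearrangement lies in $R$ if its output is nonempty and does not
belong to $\cH$.
\item The output of $z$ does not belong to $\cH$. If it is empty, then
$\cin(d_j)\ne\cout(d_j)$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each piece and $\beta$ start at the same position modulo $2^t$ as in
$z$. Hence the rearrangement fits at $0$ on all levels below $t$, and
its depth is $t$.

(b) If $t$ is the depth of $z$, the output is nonempty and lies outside
$\cH$ because $z\in R$. Otherwise the output is empty and some $|d_j|$
is an odd multiple of $2^t$. Reading $d_j$ then adds $2^t$ to the
counter and so changes the class.
\end{proof}

If $I(\beta)$ is infinite, every rearrangement lies in $R$ by
Lemma~\ref{lem:level}(a). In the next section we may therefore assume
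that all outputs are finite.

\section{Two families of identities}\label{sec:identities}

Let $\cH_0$ consist of the finite sequences containing at least five
signs $+$ and at least five signs $-$. This set is admissible.

\begin{proposition}\label{prop:aperiodic}
For every $k\ge1$, the ai-semiring $T_k(\cH_0)$ satisfies
\begin{equation}\label{eq:V0}
 x^{10}\approx x^{11},\qquad x^{10}y^{10}x\preccurlyeq xyx.
\end{equation}
\end{proposition}
\begin{proof}
We check $u\preccurlyeq v$ when $(u,v)$ is one of
\[
 (x^{11},x^{10}),\qquad(x^{10},x^{11}),\qquad(x^{10}y^{10}x,\,xyx).
\]
Let $z\in R$ be an instance of $u$, and use the notation of
Section~\ref{sec:level}. The \emph{cost} of a rearrangement is the
number of signs $+$ in its output. The rule \eqref{eq:junction} and the
set $\cH_0$ are invariant under interchanging the two classes and the
two signs. By Lemma~\ref{lem:level}(b), we may thus assume that $z$ has
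cost at most $4$. It suffices to find a $v$-rearrangement with nonempty
output and cost at most $4$.

Let $f(d)$ be the number of signs $+$ in $I(d)$. Call a piece $d$
\emph{repeatable} if $f(d)=0$ and $(\cin(d),\cout(d))\ne(1,0)$. Doubling
a repeatable piece does not increase the cost. Any ten consecutive
pieces of $z$ include a repeatable one. To see this, divide them into
five consecutive pairs. In some pair, no $+$ comes from either piece or
from the junction between them. By \eqref{eq:junction}, these two pieces
cannot both have $(\cin,\cout)=(1,0)$.

\smallskip\noindent
\emph{Case 1: $I(\alpha)$ or $I(\beta)$ is nonempty.}
Every output is then nonempty, so only the cost matters. For
$u=x^{10}$, double a repeatable piece. For the other two pairs, it is
enough to show that one of any two adjacent pieces $d,d'$ can be deleted
without increasing the cost. If $\cout(d)=1$, delete $d'$. If
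$\cin(d')=0$, delete $d$. In both cases the new junction prints no $+$.
Otherwise the junction between $d$ and $d'$ prints $+$. Deleting $d'$
removes this sign and creates at most one new one.

\smallskip\noindent
\emph{Case 2: $I(\alpha)$ and $I(\beta)$ are empty.}
Suppose, for a contradiction, that every $v$-rearrangement of cost at
most $4$ has empty output. Put $a=\cout(\alpha)$. Call a piece $d$
\emph{neutral} if $I(d)=\varepsilon$ and $\cin(d)=\cout(d)=a$. We first
show that $\cin(\beta)=a$ and that some $v$-rearrangement $z_0$ has only
neutral pieces.

If $v=x^r$, take a repeatable piece $d$. The word $z_0=\alpha d^r\beta$
has cost at most $2$, so its output is empty. As $r\ge2$, the assertion
follows. If $v=xyx$, take repeatable pieces $d$ for $x$ and $d'$ for
$y$. The word $z_0=\alpha dd'd\beta$ has four junctions and hence cost
at most $4$. Its output is therefore empty, which gives
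\[
 \cin(d)=\cout(d')=a,\qquad \cout(d)=\cin(d')=\cin(\beta).
\]
If $\cin(\beta)\ne a$, one of $d,d'$ has $(\cin,\cout)=(1,0)$ and is not
repeatable. Thus $\cin(\beta)=a$, and both pieces are neutral.

Now let $d$ be any piece of $z$. Substitute it for one piece of $z_0$
that stands for the same variable, and call the result $z_d$. Its cost
is at most $f(d)+2$. If $f(d)\le2$, then $z_d$ has empty output, so $d$
is neutral. Since $z$ has cost at most $4$, there is at most one index
$j$ with $f(d_j)\ge3$. If there is none, then all pieces are neutral and
$z$ has empty output, contrary to Lemma~\ref{lem:level}(b). If there is
one, then $z_{d_j}$ has the same output as $z$. This output is nonempty
and has cost at most $4$, contrary to our supposition.
\end{proof}

Now let $p\ge5$ be a prime, and regard the signs as the elements $\pm1$
of $\mathbb Z_p$. Let $\cH_p$ consist of the finite sequences whose sum
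is $0$ and whose partial sums, including the empty one, take at least
three values. This set is regular. The only sequences of length at most
$2$ with sum $0$ are $\varepsilon$, ${+}{-}$ and ${-}{+}$, so $\cH_p$ is
admissible.

\begin{proposition}\label{prop:prime}
For every $k\ge1$, the ai-semiring $T_k(\cH_p)$ satisfies
\begin{equation}\label{eq:Vp}
 x^p\approx x^{2p},\quad
 x^{p+1}\preccurlyeq x,\quad
 x^{p+1}y^{p+1}\preccurlyeq yx,\quad
 x\preccurlyeq x^p+x^{p+1}.
\end{equation}
\end{proposition}
\begin{proof}
We again use the notation of Section~\ref{sec:level}. While a
rearrangement is being read, let $\Delta\in\mathbb Z_p$ be the sum of
the signs printed so far. Call its final value the \emph{total}. The
\emph{height} of a junction of class $\kappa$ is $\kappa-\Delta$.

Suppose that a piece $d$, or $d=\beta$, is entered at height $h$. By
\eqref{eq:junction}, we have $\Delta=\cin(d)-h$ just after its first
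marker. Hence the values of $\Delta$ from there to the end of $d$ depend
only on $d$ and $h$. If $d$ is a piece, the next junction has height
$h+g(d)$, where
\[
 g(d)=\cout(d)-\cin(d)-\textstyle\sum I(d).
\]
Consequently the total of $\alpha d_{j_1}\cdots d_{j_r}\beta$ equals
\begin{equation}\label{eq:total}
 C-g(d_{j_1})-\cdots-g(d_{j_r}),
\end{equation}
where $C$ depends only on $\alpha$ and $\beta$. A rearrangement with
nonzero total lies in $R$ by Lemma~\ref{lem:level}(a).

We record one more fact. Suppose that $g$ vanishes on all pieces of $z$.
Then $z$ has nonempty output, because otherwise
Lemma~\ref{lem:level}(b) gives a piece with $g=\pm1$. Moreover, all
junctions of all rearrangements have the same height. So each piece,
$\alpha$ and $\beta$ contribute fixed sets of values of $\Delta$, and
the set of values for a rearrangement is the union of the contributions
of its parts.

The first three identities in \eqref{eq:Vp} are consequences of the
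following assertion. Let $u,v$ be words with the same variables. Suppose
that each variable $y$ occurs equally often in $u$ and $v$ modulo $p$,
and that $y^p$ is a factor of $u$. Then $u\preccurlyeq v$ holds.

To prove it, let $z\in R$ be an instance of $u$. If $g$ differs on two
pieces of the same variable, then two $v$-rearrangements that differ in
one piece have different totals. One of them lies in $R$. So assume that
$g(d)$ depends only on the variable of $d$. By \eqref{eq:total}, every
$v$-rearrangement has the same total as $z$, and we may assume that this
total is $0$. Lemma~\ref{lem:level}(b) then shows that $\Delta$ takes at
most two values on $z$. The heights of the junctions of $z$ therefore
take at most four values. If $g$ were nonzero on the pieces of some
variable $y$, the heights along $y^p$ would take all $p\ge5$ values.
Thus $g$ vanishes on all pieces.

By the fact recorded above, $\Delta$ takes exactly two values on $z$,
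one of them nonzero. Choose a $v$-rearrangement that includes a part
contributing the nonzero value. On it $\Delta$ takes the same two
values. Its output is nonempty and lies outside $\cH_p$, so it belongs
to $R$.

For the last identity, let $z=\alpha d\beta\in R$. If $g(d)\ne0$, then
one of $\alpha d^p\beta$ and $\alpha d^{p+1}\beta$ has nonzero total. If
$g(d)=0$, then $z$ has nonempty output, and $\alpha d^p\beta$ has the
same total and the same set of values of $\Delta$ as $z$. Hence it lies
in $R$.
\end{proof}

\section{Minimal varieties and the main theorem}\label{sec:main}

An inherently nonfinitely based variety is \emph{minimal} if none of its
proper subvarieties is inherently nonfinitely based.

\begin{lemma}\label{lem:zorn}
Every inherently nonfinitely based variety contains a minimal one.
\end{lemma}
\begin{proof}
A finite set of identities that holds in the intersection of a chain of
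varieties holds in some member of the chain. Hence the intersection of a
chain of inherently nonfinitely based varieties is inherently
nonfinitely based, and Zorn's lemma applies.
\end{proof}

Let $\cV_0$ be the variety of ai-semirings defined by \eqref{eq:V0}. For
a prime $p\ge5$, let $\cV_p$ be the variety defined by \eqref{eq:Vp}.
These varieties are finitely based and periodic.

\begin{theorem}\label{thm:main}
Let $q$ be $0$ or a prime at least $5$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The groups of $\cV_q$ are trivial if $q=0$, and are abelian of
exponent dividing $q$ otherwise. The nil members of $\cV_q$ are locally
finite, and some Zimin word is not minimal for $\cV_q$.
\item The variety $\cV_q$ has an infinite member with four generators.
\item The variety $\cV_q$ contains a minimal inherently nonfinitely
based variety $\mathcal M_q$. The varieties $\mathcal M_q$ are pairwise
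distinct, and none of them contains $\Finf$.
\end{enumerate}
Consequently, there are infinitely many minimal inherently nonfinitely
based varieties of ai-semirings.
\end{theorem}
\begin{proof}
(i) The identity $x^{10}\approx x^{11}$ makes every group trivial. In a
group of $\cV_p$, the first identity in \eqref{eq:Vp} gives exponent
dividing $p$. The third then gives $st\le ts$ for all $s,t$, whence
$st=ts$. The nil members are locally finite by
Lemma~\ref{lem:finite}(c). The word $Z_2$ is not minimal for $\cV_0$,
and $Z_1$ is not minimal for $\cV_p$.

(ii) By Propositions~\ref{prop:aperiodic} and~\ref{prop:prime}, all the
semirings $T_k(\cH_q)$ belong to $\cV_q$. Take $k=1$ in
Lemma~\ref{lem:infinite}.

(iii) For the same reason, $\cN(\cH_q)\subseteq\cV_q$.
Theorem~\ref{thm:limit} and Lemma~\ref{lem:zorn} provide
$\mathcal M_q\subseteq\cN(\cH_q)$. It does not contain $\Finf$, since
all Zimin words are minimal for any variety that does~\cite{RYZ}.

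Let $p\ge5$ be a prime different from $q$, and let $s$ be an element of
a member of $\cV_p\cap\cV_q$. The period of $s$ divides $p$. It also
divides $q$ if $q\ne0$, and it equals $1$ if $q=0$. So the period is
$1$, and $s^p=s^{2p}$ gives $s^p=s^{p+1}$. By \eqref{eq:Vp},
\[
 s\le s^p+s^{p+1}=s^{p+1}\le s.
\]
Hence $s=s^{p+1}=s^{p+2}=s^2$, and we have shown that
\begin{equation}\label{eq:meet}
 \cV_p\cap\cV_q\models x^2\approx x.
\end{equation}
By Lemma~\ref{lem:finite}(b), this intersection has no inherently
nonfinitely based subvariety. Therefore
$\mathcal M_p\ne\mathcal M_q$.
\end{proof}

\begin{corollary}\label{cor:list}
There is no finite list of ai-semirings with the following property: a
finitely based periodic variety of ai-semirings whose groups are abelian
is locally finite if and only if it contains no member of the list.
\end{corollary}
\begin{proof}
Suppose that such a list exists. The variety defined by $x^2\approx x$
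is locally finite, so no member of the list satisfies this identity. By
\eqref{eq:meet}, each member lies in at most one $\cV_q$. Some $\cV_q$
thus contains no member of the list, although it is not locally finite.
\end{proof}

Two matters are left open. The varieties $\mathcal M_q$ are obtained by
Zorn's lemma, and we have not determined whether they equal
$\cN(\cH_q)$. We also do not know whether local finiteness is decidable
for finitely based varieties of ai-semirings without nontrivial groups.
For semigroups it is decidable by Sapir's theorem.

\end{document}
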